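\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Mean curvature vectors of foliations]{Mean curvature vectors of foliations \\ of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C12; Secondary: 57R30, 37C10}

\begin{abstract}
A vector field $X$ on a foliated manifold is admissible if it is the mean curvature vector of the leaves for some Riemannian metric. The problem of describing the admissible fields goes back to Walczak. In this paper, we solve it on closed manifolds for all fields whose zeros satisfy a first order nondegeneracy condition. The only obstructions are invariant measures of the flow of $X$ which are carried by an explicit set and do not contract the leafwise volume. In codimension at least two, the nondegeneracy condition is generic and the obstructions are generically absent. Thus, for every foliation of codimension at least two, an open dense set of normal vector fields is admissible. This is false in codimension one.
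\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Prescribing the mean curvature of a foliation}
Let $\F$ be a foliation of dimension $p\geq 1$ and codimension $q\geq 1$ on a closed manifold $M$ of dimension $n=p+q$. Manifolds, foliations and tensors are of class $C^\infty$. A vector field $X$ on $M$ is \emph{admissible} if there is a Riemannian metric on $M$ for which the mean curvature vector $H$ of the leaves is equal to $X$. We consider the problem of deciding which vector fields are admissible. The following results are known.
\begin{itemize}
\item The case $X=0$ is the problem of making the leaves minimal. It was treated by Rummler \cite{Rummler}, Sullivan \cite{Sullivan} and Haefliger \cite{Haefliger}.
\item In codimension one, Walczak \cite{Walczak} asked which functions are mean curvature functions, and answered the question for foliations with compact leaves. Oshikiri characterized the mean curvature functions in \cite{Oshikiri1} and the mean curvature vectors in \cite{Oshikiri2}.
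\item Schweitzer and Walczak \cite{SW} took up the problem in arbitrary codimension, and gave necessary and sufficient conditions by Sullivan's method of currents. This is the work closest to ours.
\item Rovenski and Wolak \cite{RW} realized certain fields by means of a flow of metrics.
\end{itemize}
To our knowledge, two things were missing in codimension $q\geq 2$: a criterion which can be read off from $X$ and its flow, including at the zeros of $X$, and an answer to the question whether a typical normal field is admissible. We supply both in this paper.

\subsection*{A criterion in terms of invariant measures}
We say that $X$ is \emph{normal} if it is a section of some subbundle of $TM$ complementary to $T\F$. Admissible fields are obviously normal. Let $\Sigma$ be the zero set of $X$, and let $D_xX\colon T_xM\to T_xM$ be the linearization of $X$ at $x\in\Sigma$. A zero $x$ of a normal field is \emph{regular} if $D_xX$ has rank $q$, which is the largest possible value, and
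\[
\dim D_xX(T_x\F)\geq 2\qquad\text{or}\qquad (D_xX)^2(T_x\F)\neq 0 .
\]
We put
\[
T(X)=\{x\in M\setminus\Sigma \mid [X,V]_x\in T_x\F+\R X_x \text{ for every } V\in C^\infty(T\F)\}.
\]
Let $v$ be a positive density on $T\F$. For $x\in T(X)$, take a local frame $V_1,\dots,V_p$ of $T\F$ with $v(V_1,\dots,V_p)=1$, write $[X,V_a]_x=\sum_b c_a^bV_b+c_aX_x$, and put
\begin{equation}\label{eq:c}
c_v(x)=\sum_a c_a^a .
\end{equation}
This is the rate at which $X$ contracts $v$ at $x$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a normal vector field all of whose zeros are regular. Then $X$ is admissible if and only if
\[
\int c_v\,d\mu>0
\]
for every $X$-invariant probability measure $\mu$ whose support is a compact subset of $T(X)$.
\end{theorem}

The integrals do not depend on $v$. The theorem applies in particular to every vector field which is nowhere tangent to $\F$.

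The proof has three parts. First, outside $T(X)$, the inequality which governs the problem can be achieved pointwise by tilting the orthogonal complement of $T\F$ around $X$. The idea of changing the mean curvature by moving this complement goes back to \cite{Sullivan} and \cite{Haefliger}, and it is central in Dom\'{\i}nguez \cite{Dominguez}. Second, on $T(X)$ there remains a differential inequality along the flow of $X$. We treat it by the Hahn--Banach theorem, as in Schwartzman \cite{Schwartzman} and in \cite{Sullivan}, \cite{SW}. Third, at $\Sigma$ the problem is no longer an inequality, and one has to satisfy equations on the $1$-jet of the mean curvature form. These may have no solution even if $D_xX$ has rank $q$ (see Section~\ref{sec:fibrations}). In Section~\ref{sec:local} we solve them for regular zeros.

\subsection*{Generic vector fields}
If $q=1$, then $T(X)=M\setminus\Sigma$, and there are foliations with open sets of non-admissible normal fields (see Section~\ref{sec:fibrations}). In higher codimension, no obstruction survives a generic perturbation.

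\begin{theorem}\label{thm:generic}
Let $q\geq 2$, and let $N$ be any subbundle of $TM$ complementary to $T\F$. Then there is an open dense subset of $C^\infty(N)$, for the $C^\infty$ topology, which consists of admissible fields with regular zeros.
\end{theorem}

Nothing is assumed about the dynamics of $\F$. For example, $\F$ may be a fibration. When $p$ and $q$ are not too small, the intrinsic geometry of the leaves can be prescribed as well.

\begin{theorem}\label{thm:leafwise}
Let $N$ be as above and assume $(p-1)(q-2)\geq 3$. For every $X$ in an open dense subset of $C^\infty(N)$, every metric on $T\F$ extends to a metric on $M$ with $H=X$.
\end{theorem}

Theorem~\ref{thm:generic} also answers the analogue of Walczak's question for positive functions in higher codimension.

\begin{corollary}\label{cor:length}
Let $q\geq2$, and let $f$ be a positive function on $M$. There is a metric on $M$ with $|H|=f$ if and only if $TM/T\F$ has a nowhere vanishing section.
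\end{corollary}

\subsection*{Arbitrary zero sets}
By a \emph{local solution} for $X$ we mean a metric on an open neighborhood of $\Sigma$ for which $H=X$. For fields with arbitrary zeros, we determine which local solutions extend to $M$.

\begin{theorem}\label{thm:relative}
Assume that $X$ is nowhere tangent to $\F$ on $M\setminus\Sigma$. Let $g_0$ be a local solution, and let $v$ be a positive density on $T\F$ which is induced by $g_0$ near $\Sigma$. The following are equivalent.
\begin{enumerate}
\item There is a metric on $M$ which satisfies $H=X$ and agrees with $g_0$ near $\Sigma$.
\item $\int c_v\,d\mu\in(0,\infty]$ for every nonzero $X$-invariant Radon measure $\mu$ on $M\setminus\Sigma$ supported in $T(X)$.
\end{enumerate}
\end{theorem}

The integrals make sense because $c_v$ is positive near $\Sigma$. We do not decide when a local solution exists at zeros which are not regular. For $X=0$ this is the minimizability problem itself. The first remaining case is the following.

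\begin{question}
Which normal fields with $\rank D_xX=q$ at every zero have a local solution?
\end{question}

\section{Basic definitions}

\subsection{The mean curvature form}
Let $Q=TM/T\F$, with projection $\pi\colon TM\to Q$. A \emph{splitting} is a bundle map $s\colon Q\to TM$ with $\pi s=\id$. A Riemannian metric $g$ on $M$ is the same thing as a triple $(g_\F,s,g_Q)$, where $g_\F$ and $g_Q$ are metrics on $T\F$ and $Q$, and $s$ is the splitting with image $(T\F)^\perp$. If $V_1,\dots,V_p$ is an orthonormal frame of $T\F$ and $\nabla^g$ is the Levi-Civita connection, then $H$ is the normal component of $\sum_a\nabla^g_{V_a}V_a$.

Let $s$ be a splitting and let $v$ be a positive density on $T\F$. Take a local frame $V_1,\dots,V_p$ of $T\F$ with $v(V_1,\dots,V_p)=1$, and let $\theta^1,\dots,\theta^p$ be the dual $1$-forms which vanish on $s(Q)$. For a local section $u$ of $Q$, put
\begin{equation}\label{eq:kappa}
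\kappa(s,v)(u)=\sum_a\theta^a([su,V_a]).
\end{equation}
This expression is linear over functions in $u$. Take a foliated chart $(x^a,y^i)$ whose plaques are the sets $y=\mathrm{const}$. Write $v=\rho\,|dx|$, $e_i=\pi\partial_{y^i}$ and $se_i=\partial_{y^i}+\sum_ab_i^a\partial_{x^a}$. The flow of $se_i$ preserves $\F$, and \eqref{eq:kappa} says that $L_{se_i}v=-\kappa(s,v)(e_i)\,v$. Thus
\begin{equation}\label{eq:chart}
\kappa(s,v)(e_i)=-\frac1\rho\Big(\partial_{y^i}\rho+\sum_a\partial_{x^a}(\rho\, b_i^a)\Big).
\end{equation}
Hence $\kappa(s,v)$ is a well-defined section of $Q^*$. The next lemma is a form of Rummler's formula \cite{Rummler}. From now on we write $\zeta=\pi X$.

\begin{lemma}\label{lem:Rummler}
Let $g=(g_\F,s,g_Q)$, and let $v$ be the density of $g_\F$. Then $H=X$ if and only if
\[
s\zeta=X\qquad\text{and}\qquad \kappa(s,v)=g_Q(\,\cdot\,,\zeta).
\]
\end{lemma}

\begin{proof}
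For an orthonormal frame of $T\F$ and $Z=su$, we have
\[
g(H,Z)=-\sum_ag(V_a,\nabla^g_{V_a}Z)=\sum_ag(V_a,[Z,V_a])=\kappa(s,v)(u),
\]
because $g(V_a,\nabla^g_ZV_a)=0$. Since $H$ is a section of $s(Q)$, the lemma follows.
\end{proof}

Any other splitting is of the form $s+\beta$ with $\beta\in C^\infty(\Hom(Q,T\F))$. For a function $h$, formula \eqref{eq:chart} gives
\begin{equation}\label{eq:change}
\kappa(s+\beta,e^hv)=\kappa(s,v)-dh\circ(s+\beta)-\delta_v\beta,
\end{equation}
where $(\delta_v\beta)(e_i)=\rho^{-1}\sum_a\partial_{x^a}(\rho\beta_i^a)$ and $\beta e_i=\sum_a\beta_i^a\partial_{x^a}$.

\subsection{The contraction rate}
We say that $s$ is \emph{compatible} with $X$ if $s\zeta=X$. Thus $X$ is normal exactly when it has a global compatible splitting. Compatible splittings always exist locally where $\zeta\neq0$. Define a bundle map
\[
w\colon T\F\to Q,\qquad w(V)=\pi[V,X].
\]
In a foliated chart, $w(\partial_{x^a})=\sum_i(\partial_{x^a}\zeta^i)e_i$. A point $x\notin\Sigma$ belongs to $T(X)$ if and only if $w(T_x\F)\subset\R\zeta_x$. If $\zeta$ vanishes only on $\Sigma$, then $T(X)$ is closed in $M\setminus\Sigma$.

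\begin{lemma}\label{lem:tilt}
If $s$ and $s+\beta$ are compatible with $X$, then
\[
\kappa(s+\beta,v)(\zeta)=\kappa(s,v)(\zeta)+\tr(\beta\circ w).
\]
\end{lemma}

\begin{proof}
We have $\sum_i\rho\beta_i^a\zeta^i=0$ for each $a$. Apply $\partial_{x^a}$ and sum over $a$. This gives $(\delta_v\beta)(\zeta)=-\tr(\beta\circ w)$, and we conclude by \eqref{eq:change}.
\end{proof}

Note that no derivative of $\beta$ appears in Lemma~\ref{lem:tilt}. By \eqref{eq:c}, \eqref{eq:kappa} and \eqref{eq:change}, for every compatible splitting $s$ we have
\begin{equation}\label{eq:cv}
c_v=\kappa(s,v)(\zeta),\qquad c_{e^hv}=c_v-Xh\qquad\text{on }T(X).
\end{equation}
In particular $c_v$ is continuous on $T(X)$. If $v$ is induced by a metric $g$ with $H=X$, then Lemma~\ref{lem:Rummler} gives
\begin{equation}\label{eq:positive}
c_v=g(X,X)>0\qquad\text{on }T(X).
\end{equation}

\subsection{Regular zeros}
Let $X=s\zeta$ be normal. For $x\in\Sigma$, let $L_x\colon T_xM\to Q_x$ be the derivative of the section $\zeta$ at its zero $x$, and put $A_x=L_x\circ s$. Then $L_x|_{T_x\F}=w_x$ and $D_xX=s\circ L_x$. Hence $x$ is regular if and only if $L_x$ is surjective and
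\begin{equation}\label{eq:regular}
\rank w_x\geq2\qquad\text{or}\qquad A_x\circ w_x\neq0 .
\end{equation}
If all zeros are regular, then $\zeta$ is transverse to the zero section, so $\Sigma$ is empty or a closed submanifold of dimension $p$. Having only regular zeros is a $C^1$-open condition on $\zeta$.

\section{Reduction to an inequality on $T(X)$}

In this section and the next one, $X$ is nowhere tangent to $\F$ on $M\setminus\Sigma$, and $g_0$ is a local solution. If $\Sigma$ is empty, the conditions involving $g_0$ are void.

\begin{proposition}\label{prop:reduction}
Let $g_\F$ be a metric on $T\F$ which is induced by $g_0$ near $\Sigma$, and let $v$ be its density. If $c_v>0$ on $T(X)$, then $g_\F$ extends to a metric on $M$ which satisfies $H=X$ and agrees with $g_0$ near $\Sigma$.
\end{proposition}

\begin{proof}
We first show that, near any point $x\notin\Sigma$, there is a compatible splitting $s$ with $\kappa(s,v)(\zeta)>0$. Start with any compatible splitting $s$ near $x$. If $x\in T(X)$, then $s$ already works by \eqref{eq:cv}. Otherwise, there is a local section $V$ of $T\F$ with $w(V_x)\notin\R\zeta_x$. Choose a local section $\omega$ of $Q^*$ such that $\omega(\zeta)$ vanishes identically and $\omega(w(V_x))=1$. The splitting $s+tV\otimes\omega$ is compatible. By Lemma~\ref{lem:tilt}, passing to it adds $t$ to the value of $\kappa(s,v)(\zeta)$ at $x$. So a large $t$ works.

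Let $U_0$ be an open neighborhood of $\Sigma$ on which $g_0$ is defined and induces $g_\F$, and let $s_0$ be the splitting of $g_0$. Then $\kappa(s_0,v)(\zeta)=g_0(X,X)>0$ on $U_0\setminus\Sigma$. Cover $M\setminus U_0$ by finitely many open sets $U_j$ whose closures miss $\Sigma$ and which carry compatible splittings $s_j$ with $\kappa(s_j,v)(\zeta)>0$. Let $\{\psi_j\}_{j\geq0}$ be a subordinate partition of unity. Then $s=\sum_j\psi_js_j$ is a compatible splitting, equal to $s_0$ near $\Sigma$. Put $\kappa=\kappa(s,v)$. Since $\tr(\beta\circ w)$ is linear over functions in $\beta$, Lemma~\ref{lem:tilt} gives
\[
\kappa(\zeta)=\sum_j\psi_j\,\kappa(s_j,v)(\zeta)>0\qquad\text{on }M\setminus\Sigma .
\]

On $M\setminus\Sigma$, let $\gamma'$ be the pullback to $Q$ of a metric on $Q/\R\zeta$. Then
\[
\gamma=\frac{\kappa\otimes\kappa}{\kappa(\zeta)}+\gamma'
\]
is a metric on $Q$ with $\gamma(\,\cdot\,,\zeta)=\kappa$. Near $\Sigma$, the metric on $Q$ given by $g_0$ satisfies the same equation. A convex combination of the two by a cutoff function gives a metric $g_Q$ on $Q$ which agrees with that of $g_0$ near $\Sigma$ and satisfies $g_Q(\,\cdot\,,\zeta)=\kappa$. By Lemma~\ref{lem:Rummler}, $(g_\F,s,g_Q)$ is the required metric.
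\end{proof}

\section{Extension of local solutions}

We use the following standard consequence of the Hahn--Banach theorem.

\begin{lemma}\label{lem:HB}
Let $K$ be a compact metric space, $\mathcal V$ a linear subspace of $C(K)$, and $c\in C(K)$. Either $c-\varphi>0$ on $K$ for some $\varphi\in\mathcal V$, or there is a probability measure on $K$ which annihilates $\mathcal V$ and gives $c$ a nonpositive integral.
\end{lemma}

\begin{proof}
If the affine space $c+\mathcal V$ misses the open cone of positive functions, then some nonzero continuous linear functional is nonnegative on the cone and nonpositive on $c+\mathcal V$. It vanishes on $\mathcal V$, and it is given by a positive measure.
\end{proof}

The flow $\phi_t$ of $X$ is complete on $M\setminus\Sigma$. A Radon measure $\mu$ on $M\setminus\Sigma$ is invariant if and only if $\int Xh\,d\mu=0$ for all $h\in C_c^\infty(M\setminus\Sigma)$, as one sees by differentiating $\int h\circ\phi_t\,d\mu$.

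\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Write $T=T(X)$ and $c=c_v$. If (1) holds, then the density of the metric is $e^hv$ with $h\in C_c^\infty(M\setminus\Sigma)$. By \eqref{eq:cv} and \eqref{eq:positive}, we have $c-Xh>0$ on $T$. Integration gives (2).

Assume (2). By Proposition~\ref{prop:reduction}, it is enough to find $h\in C_c^\infty(M\setminus\Sigma)$ with $c-Xh>0$ on $T$. Indeed, any metric on $T\F$ induced by $g_0$ near $\Sigma$ can then be rescaled conformally to have density $e^hv$. Suppose that there is no such $h$.

Since $c>0$ near $\Sigma$, the set $K_0=\{x\in T\mid c(x)\leq0\}$ is compact. Let $K_1$ be a compact neighborhood of $K_0$ in $T$. Exhaust $M\setminus\Sigma$ by an increasing sequence of relatively compact open sets $O_j$ containing $K_1$. If $h\in C_c^\infty(O_j)$, then $c-Xh=c>0$ on $T\setminus O_j$. So no such $h$ satisfies $c-Xh>0$ on $T\cap\overline{O}_j$. By Lemma~\ref{lem:HB}, there is a nonzero finite measure $\mu_j$ on $T\cap\overline O_j$ with
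\[
\int c\,d\mu_j\leq0,\qquad \int Xh\,d\mu_j=0\quad\text{for all }h\in C_c^\infty(O_j).
\]
The first inequality forces $\mu_j(K_0)>0$, so we can normalize $\mu_j(K_1)=1$. Let $c^+$ and $c^-$ be the positive and negative parts of $c$. Then
\[
\int c^+\,d\mu_j\leq\int c^-\,d\mu_j\leq\max c^- .
\]
The function $c$ has a positive lower bound on each compact subset of $T$ which misses the interior of $K_1$. Hence the masses of the $\mu_j$ are bounded on every compact subset of $T$, and a subsequence converges vaguely to a Radon measure $\mu$ on $T$. This measure is invariant, and $\mu(K_1)\geq1$ because $K_1$ is compact. Since $c^-$ is continuous with compact support and $c^+$ is continuous and nonnegative, we have $\int c\,d\mu\leq\liminf\int c\,d\mu_j\leq0$. This contradicts (2).
\end{proof}

\section{Local solutions at regular zeros}\label{sec:local}

\subsection{The statement of Proposition~\ref{prop:local}}
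This section is devoted to the following result.

\begin{proposition}\label{prop:local}
Let $X$ be a normal field with regular zeros, and let $g_\F$ be a metric on $T\F$ with density $v$. There are a function $k$ on $M$ vanishing on $\Sigma$ and a local solution which induces $e^{2k/p}g_\F$, hence the density $e^kv$, on $T\F$. If $\rank w\geq2$ at every point of $\Sigma$, then one can take $k=0$.
\end{proposition}

By Lemma~\ref{lem:Rummler}, we have to make $\kappa$ vanish on $\Sigma$, and make its derivative with respect to $\zeta$ symmetric and positive definite. We do so by changes of $s$ and $v$ which are first linear and then quadratic in $\zeta$.

\subsection{Two lemmas of linear algebra}
In this subsection, $E$ and $Q$ are finite dimensional vector spaces. Let $\mathcal T$ be the space of trilinear forms $\Theta(u;z,z')$ on $Q$ which are symmetric in $z,z'$ and satisfy $\Theta(z;z,z)=0$ for all $z$. By polarization, the last condition means that the sum of $\Theta$ over the cyclic permutations of its arguments is zero. For $0\neq e\in Q$ and a bilinear form $G$ on $Q$, define $\ell_e(G)\in Q^*$ by
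\[
\ell_e(G)(u)=G(u,e)+2G(e,u).
\]

\begin{lemma}\label{lem:linear1}
\begin{enumerate}
\item If $\ell_e(G)=0$, then there is $\Theta\in\mathcal T$ such that $G(u,z)=\Theta(u;z,e)$ for all $u$ and $z$.
\item If $e$ and $e'$ are linearly independent, then $\ker\ell_e+\ker\ell_{e'}=Q^*\otimes Q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Q=\R e\oplus Q'$. Put $\Theta(u;z,e)=\Theta(u;e,z)=G(u,z)$ for $u,z\in Q$. For $u,z,z'\in Q'$, put
\[
\Theta(e;z,z')=-G(z,z')-G(z',z),\qquad\Theta(u;z,z')=0 .
\]
The cyclic sum on a triple $(u,e,e)$ with $u\in Q$ is $\ell_e(G)(u)=0$. On triples $(e,z,z')$ and $(u,z,z')$ with $u,z,z'\in Q'$, it vanishes by construction.

(2) The annihilator of $\ker\ell_e$ in $Q\otimes Q$ is the image of $Q\otimes e$ under the map $t\mapsto t+2t^{\top}$, where $t^\top$ is the transpose. This map is invertible, and $(Q\otimes e)\cap(Q\otimes e')=0$. So the two annihilators intersect trivially.
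\end{proof}

Let $w\colon E\to Q$ and $A\colon Q\to Q$ be linear. Fix a basis $V_a$ of $E$, put $w_a=w(V_a)$, and denote the components of $E$-valued tensors by an upper index $a$. Define
\begin{align*}
\Phi_1&\colon Q^*\oplus(E\otimes\Lambda^2Q^*)\to Q^*,\\
\Phi_2&\colon S^2Q^*\oplus(E\otimes\mathcal T)\to Q^*\otimes Q^*
\end{align*}
by
\begin{align*}
\Phi_1(\eta,B)(u)&=\eta(Au)+\sum_aB^a(u,w_a),\\
\Phi_2(S,\Theta)(u,z)&=S(Au,z)+2\sum_a\Theta^a(u;z,w_a).
\end{align*}
These maps do not depend on the basis.

\begin{lemma}\label{lem:linear2}
Assume that $\rank w\geq2$ or $A\circ w\neq0$.
\begin{enumerate}
\item $\Phi_1$ is surjective.
\item Every skew-symmetric form is the skew-symmetric part of some $\Phi_2(0,\Theta)$.
\item For every bilinear form $G$, there is $(S,\Theta)$ such that $G-\Phi_2(S,\Theta)$ is symmetric and positive definite.
\end{enumerate}
If $\rank w\geq2$, then \textup{(1)} and \textup{(3)} hold with $\eta=0$ and $S=0$.
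\end{lemma}

\begin{proof}
Let $e$ be a nonzero vector in $w(E)$. The image of $\Phi_1(0,\cdot)$ contains the annihilator of $e$. By Lemma~\ref{lem:linear1}~(1), the image of $\Phi_2(0,\cdot)$ contains $\ker\ell_e$. For a symmetric form $\gamma$ we have $\ell_e(\gamma)=3\gamma(e,\cdot)$. This can be any covector, and for positive definite $\gamma$ it can be any covector which is positive on $e$.

Given a skew-symmetric form $\Omega$, choose a symmetric $\gamma$ with $\ell_e(\Omega+\gamma)=0$. This proves (2).

If $\rank w\geq2$, we use two independent vectors $e,e'\in w(E)$. Then $\Phi_1(0,\cdot)$ is surjective, and so is $\Phi_2(0,\cdot)$ by Lemma~\ref{lem:linear1}~(2). This gives (1) and (3) with $\eta=0$ and $S=0$.

Otherwise, choose $e\in w(E)$ with $Ae\neq0$. If $\eta(Ae)\neq0$, then $\Phi_1(\eta,0)$ does not annihilate $e$, which proves (1). Since $e$ and $Ae$ are nonzero, $S(Ae,e)$ can be any real number. Choose $S$ so that $G'=G-\Phi_2(S,0)$ satisfies $G'(e,e)>0$. Then $\ell_e(G')$ is positive on $e$, so there is a positive definite symmetric $\gamma$ with $\ell_e(G'-\gamma)=0$. Thus $G'-\gamma=\Phi_2(0,\Theta)$ for some $\Theta$, which proves (3).
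\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Near each point of $\Sigma$, the components of $\zeta$ are part of a coordinate system. By Hadamard's lemma and a partition of unity, every section $\varphi$ of a vector bundle $W$ over $M$ which vanishes on $\Sigma$ can be written as $\varphi=\varphi'(\zeta)$ with $\varphi'\in C^\infty(W\otimes Q^*)$. The restriction of $\varphi'$ to $\Sigma$ is determined by the derivative of $\varphi$ along $\Sigma$. We call this operation division by $\zeta$.

Let $s$ be a compatible splitting. At each $x\in\Sigma$, Lemma~\ref{lem:linear2} applies to $E=T_x\F$, $w_x$ and $A_x$ by \eqref{eq:regular}. We regard $\Phi_1$ and $\Phi_2$ as bundle maps over $\Sigma$.

\smallskip
\emph{Step 1.} By Lemma~\ref{lem:linear2}~(1), there are smooth sections $\eta$ and $B$ over $\Sigma$ with $\Phi_1(\eta,B)=\kappa(s,v)|_\Sigma$. Extend them to $M$, and put
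\[
h_1=\eta(\zeta),\qquad\beta_1(u)=B(u,\zeta),\qquad s_1=s+\beta_1,\qquad v_1=e^{h_1}v .
\]
Since $B$ is skew-symmetric, $s_1$ is compatible. On $\Sigma$ we have $\beta_1=0$, $dh_1(su)=\eta(Au)$ and $(\delta_v\beta_1)(u)=\sum_aB^a(u,w_a)$. By \eqref{eq:change}, $\kappa(s_1,v_1)$ vanishes on $\Sigma$. Division by $\zeta$ gives a field of bilinear forms $G_1$ on $Q$ with
\[
\kappa(s_1,v_1)(u)=G_1(u,\zeta).
\]

\smallskip
\emph{Step 2.} We claim that there are smooth sections $S$ and $\Theta$ over $\Sigma$ such that $G_1-\Phi_2(S,\Theta)$ is symmetric and positive definite. At a given point $x\in\Sigma$, take a solution from Lemma~\ref{lem:linear2}~(3) and extend it smoothly. The surjective bundle map in Lemma~\ref{lem:linear2}~(2) has a smooth right inverse. We use it to correct $\Theta$ so that the skew-symmetric part of $G_1-\Phi_2(S,\Theta)$ vanishes near $x$. The correction is zero at $x$, so the resulting form is positive definite near $x$. The required condition is convex in $(S,\Theta)$, so a partition of unity on $\Sigma$ proves the claim.

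Extend $S$ and $\Theta$ to $M$, and put
\[
h_2=\tfrac12S(\zeta,\zeta),\qquad\beta_2(u)=\Theta(u;\zeta,\zeta),\qquad s_2=s_1+\beta_2,\qquad v_2=e^{h_2}v_1 .
\]
By the definition of $\mathcal T$, the splitting $s_2$ is compatible. Extend $A$ smoothly to $M$. Since $s_2-s=O(|\zeta|)$, near $\Sigma$ we have
\begin{align*}
dh_2(s_2u)&=S(Au,\zeta)+O(|\zeta|^2),\\
(\delta_{v_1}\beta_2)(u)&=2\sum_a\Theta^a(u;\zeta,w_a)+O(|\zeta|^2).
\end{align*}
By \eqref{eq:change} and division by $\zeta$, we obtain
\[
\kappa(s_2,v_2)(u)=G_2(u,\zeta),\qquad G_2|_\Sigma=G_1-\Phi_2(S,\Theta).
\]

\smallskip
\emph{Step 3.} Write $G_2=\gamma+\Omega$, with $\gamma$ symmetric and $\Omega$ skew-symmetric. On $\Sigma$, the form $\gamma$ is positive definite and $\Omega$ is zero. Dividing $\Omega$ by $\zeta$ and symmetrizing, we find a field of trilinear forms $R(u;z,z')$, symmetric in $z,z'$, with $\Omega(u,\zeta)=R(u;\zeta,\zeta)$. Put
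\[
g_Q(u,u')=\gamma(u,u')+R(u;u',\zeta)+R(u';u,\zeta)-R(\zeta;u,u').
\]
This form is symmetric, it is positive definite near $\Sigma$, and
\[
g_Q(u,\zeta)=\gamma(u,\zeta)+R(u;\zeta,\zeta)=\kappa(s_2,v_2)(u).
\]
Let $k=h_1+h_2$. By Lemma~\ref{lem:Rummler}, $(e^{2k/p}g_\F,s_2,g_Q)$ is a local solution. If $\rank w\geq2$ on $\Sigma$, we take $\eta=0$ and $S=0$ throughout, and then $k=0$. \qed

\section{Proof of the criterion}

Theorem~\ref{thm:relative} involves infinite measures, which may come from orbits in $T(X)$ that approach $\Sigma$. We show that, for regular zeros, these impose no condition once the local solution is suitably chosen.

\subsection{Orbits in $T(X)$ near a regular zero}
Fix a splitting $s$, an auxiliary metric on $Q$, and a connection $\nabla$ on $Q$ preserving that metric. For $X=s\zeta$, let $\Lambda(X)$ be the union of the orbits of $X$ which are entirely contained in $T(X)$. This set is closed in $M\setminus\Sigma$, and it contains the support of every invariant measure supported in $T(X)$. On $M\setminus\Sigma$, put
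\[
\lambda_X=X\log|\zeta| .
\]

\begin{lemma}\label{lem:near}
Let $X_j=s\zeta_j$ converge to $X=s\zeta$ in the $C^1$ topology, and let $x_j\in\Lambda(X_j)$ converge to a regular zero $x$ of $X$. Then $w(T_x\F)$ is a line on which $A_x$ acts by a scalar $a(x)\neq0$, and $\lambda_{X_j}(x_j)\to a(x)$.
\end{lemma}

\begin{proof}
Define an endomorphism $A_j$ of $Q$ by $A_ju=\nabla_{su}\zeta_j$. The $A_j$ converge uniformly to a continuous endomorphism whose value at $x$ is $A_x$. Along the orbits of $X_j$ we have the linear equation
\begin{equation}\label{eq:ode}
\nabla_{X_j}\zeta_j=A_j\zeta_j .
\end{equation}
Pass to a subsequence along which $u_j=\zeta_j(x_j)/|\zeta_j(x_j)|$ converges to a unit vector $u\in Q_x$. Let $x_j(t)$ be the orbit of $x_j$ under $X_j$. Since $X_x=0$, we have $x_j(t)\to x$ uniformly for $t\in[0,1]$. By \eqref{eq:ode},
\[
\frac{\zeta_j(x_j(t))}{|\zeta_j(x_j)|}\longrightarrow e^{tA_x}u .
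\]
All the points $x_j(t)$ lie in $T(X_j)$. In the limit, $w(T_x\F)\subset\R e^{tA_x}u$ for every $t\in[0,1]$. In particular $\rank w_x\leq1$, so \eqref{eq:regular} gives $w(T_x\F)=\R u$ and $A_xu\neq0$. It follows that $e^{tA_x}u\in\R u$ for all $t\in[0,1]$. Hence $A_xu=a(x)u$ with $a(x)\neq0$. Finally, \eqref{eq:ode} gives $\lambda_{X_j}(x_j)=\langle A_ju_j,u_j\rangle\to a(x)$. The limit does not depend on the subsequence.
\end{proof}

For the rest of this section, $X=s\zeta$ has regular zeros. Write $\Lambda=\Lambda(X)$, $\lambda=\lambda_X$ and $r=|\zeta|$. By Lemma~\ref{lem:near} with $X_j=X$, the function $\lambda|_\Lambda$ extends continuously to the compact set $\overline\Lambda\subset\Lambda\cup\Sigma$, and it has no zero on $\overline\Lambda\cap\Sigma$. So, for all small $\varepsilon>0$, it has no zero on $\overline\Lambda\cap\{r\leq\varepsilon\}$.

Fix such an $\varepsilon$. The sign of $\lambda$ divides $\overline\Lambda\cap\{r\leq\varepsilon\}$ into two disjoint compact sets. Choose $\chi\in C^\infty(M)$ equal to $1$ near the set where $\lambda>0$, and equal to $-1$ near the set where $\lambda<0$. Let $G$ be a smooth function on $[0,\infty)$ which is constant near $0$ and vanishes on $[\varepsilon,\infty)$. Then $\chi G(r)$ is smooth on $M$, and
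\begin{equation}\label{eq:test}
X\big(\chi G(r)\big)=|\lambda|\,r\,G'(r)\qquad\text{on }\Lambda .
\end{equation}

\begin{lemma}\label{lem:integrable}
Let $\mu$ be an invariant Radon measure on $M\setminus\Sigma$ supported in $T(X)$. Then $r$ is $\mu$-integrable, and $\int Xk\,d\mu=0$ for every $k\in C^\infty(M)$ vanishing on $\Sigma$.
\end{lemma}

\begin{proof}
The measure is supported in $\Lambda$. For $0<\delta<\varepsilon/4$, choose $G$ as above which vanishes near $0$ and satisfies $G'\geq0$ on $[0,\varepsilon/2]$, $G'=1$ on $[\delta,\varepsilon/4]$, and $|G'|\leq2$. Then $\chi G(r)\in C_c^\infty(M\setminus\Sigma)$. By invariance and \eqref{eq:test},
\[
\int_{\{\delta\leq r\leq\varepsilon/4\}}|\lambda|\,r\,d\mu\leq2\int_{\{\varepsilon/2\leq r\leq\varepsilon\}}|\lambda|\,r\,d\mu<\infty .
\]
The right hand side is independent of $\delta$, and $|\lambda|$ has a positive lower bound on $\Lambda\cap\{r\leq\varepsilon\}$. So $r$ is integrable.

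We have $Xk=O(r)$, and division by $\zeta$ gives $k=O(r)$. Let $\psi$ be a smooth function with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Then
\[
0=\int X\big(k\,\psi(r/\delta)\big)\,d\mu=\int\psi(r/\delta)\,Xk\,d\mu+\int k\,\psi'(r/\delta)\,\frac{\lambda r}{\delta}\,d\mu .
\]
On $\Lambda$, the last integrand is $O(r)$ uniformly in $\delta$, and it vanishes where $r\geq2\delta$. Let $\delta\to0$ and use dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\mu$ is a finite invariant measure, then $\int Xh\,d\mu=0$ for all $h\in C^\infty(M)$. By \eqref{eq:cv}, the integrals in the theorem do not depend on $v$. By \eqref{eq:positive}, they are positive if $X$ is admissible.

Conversely, assume that they are all positive. By Proposition~\ref{prop:local}, we may choose $v$ to be induced by a local solution near $\Sigma$. Take the number $\varepsilon$ above so small that $c_v>0$ on $\Lambda\cap\{r\leq\varepsilon\}$. Put
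\[
K=\Lambda\cap\{r\geq\varepsilon/2\},\qquad\mathcal H=\{h\in C^\infty(M)\mid Xh=0\text{ on }\Lambda\cap\{r\leq\varepsilon/2\}\}.
\]
We claim that $c_v-Xh>0$ on the compact set $K$ for some $h\in\mathcal H$.

If not, Lemma~\ref{lem:HB} gives a probability measure $\nu$ on $K$ with $\int c_v\,d\nu\leq0$ and $\int Xh\,d\nu=0$ for all $h\in\mathcal H$. Take $G$ constant on $[0,\varepsilon/2]$, with $G'<0$ on $(\varepsilon/2,\varepsilon)$ and $G=0$ on $[\varepsilon,\infty)$. By \eqref{eq:test}, $\chi G(r)$ belongs to $\mathcal H$, and $\nu$ has no mass on $\{\varepsilon/2<r<\varepsilon\}$. Thus $\nu=\nu_1+\nu_2$, where $\nu_1$ is carried by $\{r=\varepsilon/2\}$ and $\nu_2$ by $\{r\geq\varepsilon\}$.

Let $\psi$ vanish near $[0,\varepsilon/2]$ and be equal to $1$ near $[\varepsilon,\infty)$. For any $h\in C^\infty(M)$, the function $\psi(r)h$ belongs to $\mathcal H$, and therefore $\int Xh\,d\nu_2=0$. So $\nu_2$ is an invariant measure with compact support in $T(X)$. By assumption, $\int c_v\,d\nu_2>0$ unless $\nu_2=0$. By the choice of $\varepsilon$, $\int c_v\,d\nu_1>0$ unless $\nu_1=0$. Hence $\int c_v\,d\nu>0$. This contradiction proves the claim.

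With $h$ as in the claim, put $v_1=e^hv$. By \eqref{eq:cv} and the definition of $\mathcal H$, we have $c_{v_1}>0$ on the whole of $\Lambda$. Apply Proposition~\ref{prop:local} again, to a metric on $T\F$ with density $v_1$. We get a local solution with density $e^kv_1$, where $k$ vanishes on $\Sigma$. Let $\mu$ be a nonzero invariant Radon measure on $M\setminus\Sigma$ supported in $T(X)$. Since $c_{v_1}=\kappa(s,v_1)(\zeta)=O(r)$, Lemma~\ref{lem:integrable} gives
\[
\int c_{e^kv_1}\,d\mu=\int c_{v_1}\,d\mu-\int Xk\,d\mu=\int c_{v_1}\,d\mu>0 .
\]
By Theorem~\ref{thm:relative}, $X$ is admissible. \qed

\section{Genericity of admissible fields}

In this section $q\geq2$, and $s$ is the splitting with image $N$. We identify $X\in C^\infty(N)$ with $\zeta\in C^\infty(Q)$. We use the jet transversality theorem (see \cite[Chapter~II]{GG}) in the following form: given countably many submanifolds of codimension greater than $n$ in the jet bundles of $Q$, the sections whose jets avoid all of them form a residual, hence dense, subset of $C^\infty(Q)$.

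\subsection{Two transversality lemmas}

\begin{lemma}\label{lem:generic1}
For a residual set of $\zeta$, all zeros are regular.
\end{lemma}

\begin{proof}
The $1$-jet of $\zeta$ at a zero is the linear map $L_x$, that is, the pair $(w_x,A_x)$. If the zero is not regular, then one of the following holds.
\begin{itemize}
\item $L_x$ is not surjective. This defines a finite union of submanifolds of codimension at least $n-q+1=p+1$.
\item $w_x=0$. This has codimension $pq\geq p+1$.
\item $\rank w_x=1$ and $A_x\circ w_x=0$. This has codimension $(p-1)(q-1)+q=p(q-1)+1\geq p+1$.
\end{itemize}
Together with the $q$ equations $\zeta_x=0$, each case has codimension at least $n+1$.
\end{proof}

The section $\zeta\wedge w$ of $\Hom(T\F,\Lambda^2Q)$ vanishes exactly on $T(X)\cup\Sigma$. We say that a point $x\notin\Sigma$ is \emph{transient} for $X$ if $(\zeta\wedge w)(\phi_t(x))$ is not $O(t^{n+1})$ as $t\to0$. This is an open condition on the pair $(x,\zeta)$. A transient point does not belong to $\Lambda(X)$.

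\begin{lemma}\label{lem:generic2}
For a residual set of $\zeta$, every point of $M\setminus\Sigma$ is transient.
\end{lemma}

\begin{proof}
Let $x\notin\Sigma$ be a point which is not transient. In a foliated chart, renumber the transverse coordinates so that $\zeta^1(x)\neq0$. The function
\[
\varphi=\partial_{x^1}\big(\zeta^2/\zeta^1\big)
\]
is a component of $\zeta\wedge w$ divided by $(\zeta^1)^2$. Hence $X^j\varphi(x)=0$ for $0\leq j\leq n$, where $X^j$ is the $j$-th iterate of the derivation $X$.

Regard $X^j\varphi$ as a function on the open subset $\{\zeta^1\neq0\}$ of the space of $(n+1)$-jets over the chart. It depends only on the $(j+1)$-jet. Its partial derivative with respect to the jet coordinate $\partial_{y^1}^j\partial_{x^1}\zeta^2$ is $(\zeta^1)^{j-1}\neq0$. So these $n+1$ functions have independent differentials, and their common zero set is a submanifold of codimension $n+1$. Finitely many charts and numberings cover all cases.
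\end{proof}

\subsection{Proofs of the genericity results}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The fields which satisfy the conclusions of Lemmas~\ref{lem:generic1} and~\ref{lem:generic2} are dense. Let $X$ be one of them. All fields close to $X$ have regular zeros, and it is enough to show that they are admissible.

Suppose that a sequence of non-admissible fields $X_j=s\zeta_j$ converges to $X$. By Theorem~\ref{thm:main}, for large $j$ the set $T(X_j)$ contains a nonempty compact invariant set. Let $x_j$ be a point where $|\zeta_j|$ attains its maximum on that set. Then $x_j\in\Lambda(X_j)$ and $\lambda_{X_j}(x_j)=0$. We may assume that $x_j$ converges to a point $x$. By Lemma~\ref{lem:near}, $x$ is not a zero of $X$. So $x$ is transient for $X$, and then $x_j$ is transient for $X_j$ when $j$ is large. This contradicts $x_j\in\Lambda(X_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leafwise}]
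The condition $\dim(\R\zeta_x+w(T_x\F))\leq1$ says that a $q\times(p+1)$ matrix of jet coordinates has rank at most one. It defines two submanifolds of codimension at least $p(q-1)$, and the hypothesis means that $p(q-1)>n$. Hence the sections $\zeta$ which are transverse to the zero section and satisfy $\dim(\R\zeta_x+w(T_x\F))\geq2$ for all $x$ form an open dense set. For such $\zeta$, the set $T(X)$ is empty and $\rank w\geq2$ on $\Sigma$. Given a metric on $T\F$, apply Proposition~\ref{prop:local} with $k=0$, and then Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
If $|H|=f$, then $\pi H$ has no zero. Conversely, if $Q$ has a nowhere vanishing section, Theorem~\ref{thm:generic} gives a metric $(g_\F,s,g_Q)$ whose mean curvature vector $H$ has no zero. Replacing $g_Q$ by $\varphi g_Q$ does not change $\kappa(s,v)$, and so it divides $|H|^2$ by $\varphi$. Take $\varphi=|H|^2/f^2$.
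\end{proof}

\section{Examples}

\subsection{Fibrations}\label{sec:fibrations}
Let $\F$ be given by the fibers of a fiber bundle $M\to B$. For a metric $(g_\F,s,g_Q)$, let $\vol(b)$ be the volume of the fiber $M_b$. Integrating \eqref{eq:chart} over the fiber, we get
\begin{equation}\label{eq:volume}
d\vol_b(u)=-\int_{M_b}\kappa(s,v)(u)\,v\qquad\text{for }u\in T_bB .
\end{equation}

If $B=S^1$ and the fibers are connected, then $H$ must vanish somewhere on a fiber of maximal volume. So no vector field which is everywhere transverse to $\F$ is admissible. Theorem~\ref{thm:generic} and Corollary~\ref{cor:length} therefore fail for $q=1$.

For general $B$, suppose that $H=X$ projects to a vector field $Y$ on $B$. By \eqref{eq:volume} and Lemma~\ref{lem:Rummler}, $Y$ is the gradient of $-\vol$ for the metric $\int_{M_b}g_Q\,v$ on $B$. Now let $M=S^1\times\mathbb{C}P^1$, and let $X$ be the horizontal lift of the generator $Y$ of the flow $z\mapsto e^{(1+i)t}z$. The linearization of $Y$ at $0$ has non-real eigenvalues, so $Y$ is not a gradient and $X$ is not admissible. Here $\rank D_xX=q=2$ at every zero, and $M\setminus\Sigma$ contains no nonempty compact invariant set. Thus the rank condition alone is not enough in Theorem~\ref{thm:main}.

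\subsection{Two perturbations of a constant field}
Let $M=(\R/2\pi\mathbb Z)^3$ with coordinates $(x,y^1,y^2)$, foliated by the $x$-circles. Put $\theta=x-y^1$. For $\varepsilon\neq0$, consider
\[
X'=\partial_{y^1}+\varepsilon\sin x\,\partial_{y^2},\qquad X''=\partial_{y^1}+\varepsilon\sin\theta\,\partial_{y^2}.
\]
The set $T(X')=\{\cos x=0\}$ is compact and invariant, and $c_v=0$ on it for $v=|dx|$. So $X'$ is not admissible. The set $T(X'')=\{\cos\theta=0\}$ contains no orbit, so $X''$ is admissible. In fact, if
\[
v=e^{-\frac12\sin2\theta}|dx|,\qquad se_1=\partial_{y^1}-\sin2\theta\,\partial_x,\qquad se_2=\partial_{y^2}+\frac2\varepsilon\cos\theta\,\partial_x,
\]
then $s\zeta=X''$ for $\zeta=\pi X''$, and \eqref{eq:chart} gives $\kappa(s,v)(\zeta)=1$. For the resulting metric, all the $x$-circles have geodesic curvature $1$.

\subsection{Riemannian foliations}
Let $\F$ be a Riemannian foliation of an oriented closed manifold. For a bundle-like metric, \'Alvarez L\'opez \cite{AL} proved that the $L^2$-orthogonal projection $\kappa_b$ of $\kappa$ to the basic $1$-forms is smooth and closed. He also proved that its basic cohomology class $\xi(\F)$ is independent of the metric, and that it vanishes exactly when $\F$ is minimizable. Dom\'{\i}nguez \cite{Dominguez} proved that $\kappa$ is basic for some bundle-like metric. By \eqref{eq:change} with a basic function $h$, every basic representative of $\xi(\F)$ is then a mean curvature form.

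A section $\zeta$ of $Q$ with $w=0$ is called a transverse field. For such fields $T(X)$ is as large as possible, and admissibility is governed by $\xi(\F)$.

\begin{proposition}
A nowhere vanishing transverse field $\zeta$ is the projection of an admissible field if and only if $\xi(\F)$ has a basic representative $\omega$ with $\omega(\zeta)>0$ everywhere.
\end{proposition}

\begin{proof}
Suppose that $\omega(\zeta)>0$, and write $\omega=\kappa(s,v)$. For $X=s\zeta$ we have $c_v=\omega(\zeta)>0$, so $X$ is admissible by Theorem~\ref{thm:main}.

Conversely, suppose that $\pi H=\zeta$ for a metric $(g_\F,s,g_Q)$. Then $\kappa=\kappa(s,v)$ satisfies $\kappa(\zeta)\geq\delta$ for some $\delta>0$. Replace $g_Q$ by a holonomy invariant metric. This gives a bundle-like metric with the same $\kappa$, and the $1$-form $\zeta^\flat$ dual to $\zeta$ is basic. Let $\psi$ be a smooth function which is positive on $(-\infty,\delta)$ and zero on $[\delta,\infty)$. The function $\varphi=\psi(\kappa_b(\zeta))$ is basic, so $\kappa-\kappa_b$ is orthogonal to $\varphi\zeta^\flat$. Hence
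\[
\int_M\varphi\,(\kappa_b(\zeta)-\delta)=\int_M\varphi\,(\kappa(\zeta)-\delta)\geq0 .
\]
The integrand on the left is negative wherever $\varphi\neq0$. So $\varphi=0$, that is, $\kappa_b(\zeta)\geq\delta$.
\end{proof}

In particular, if $\F$ is minimizable, no nowhere vanishing transverse field is the projection of an admissible field. If $q\geq2$, every such field is nevertheless a $C^\infty$ limit of projections of admissible fields, by Theorem~\ref{thm:generic}.

\end{document}
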